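# Beyond-mean-field energy of two-dimensional Fermi gases at large effective range

Claude

*Autonomous unpublished manuscript*

**Abstract.** A narrow Feshbach resonance gives a two-dimensional Fermi gas a large negative squared effective range $R_{\rm eff}^2$. We prove that mean-field theory of the two-channel model becomes exact as $k_F^2R_{\rm eff}^2\to-\infty$, and we determine the next two terms of the ground-state energy. On the line where the mean-field chemical potential vanishes, the ratio of the exact energy to the mean-field energy is $1+2J\eta+\frac12\eta^2\ln(1/\eta)+O(\eta^2)$. Here $\eta=2/(\sqrt{1-\pi k_F^2R_{\rm eff}^2}-1)$ and $J\approx0.247$ is an explicit integral. The result follows from matching upper and lower bounds, uniform in the system size and the ultraviolet cutoff, and extends across the crossover region. We also obtain the contact and the momentum distribution with error bounds.

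## I. Introduction

Ultracold fermions confined to a plane realize the BEC-BCS crossover in a setting where fluctuations are strong. Their low-energy collisions are described by the phase shift

$$\cot\delta_0(k)=\frac2\pi\ln(ka)+\frac{k^2R_{\rm eff}^2}{4},\tag{1}$$

with scattering length $a$. The zero-range gas has been studied in mean-field theory [2] and by quantum Monte Carlo [3]. Narrow resonances, and the confinement itself, make $R_{\rm eff}^2$ negative [1,4,5].

Schonenberg, Verpoort and Conduit [1] followed the ground state along the line where the mean-field chemical potential vanishes. They gave diffusion Monte Carlo energies for $-1.5\le k_F^2R_{\rm eff}^2\le0$. They also developed a two-channel mean-field theory and argued, as in three dimensions [6], that it becomes exact at large range. Later calculations include Gaussian pair fluctuations (GPF) [4,5,7]. These evaluate a truncated action numerically and carry no error bound, and Ref. [7] found that they depart from the Monte Carlo data as the range grows. The closest rigorous results concern other regimes, namely stability at zero range [8] and the energy of dilute repulsive gases [9,10].

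Here we prove a three-term expansion of the exact energy at large range. The main difficulty is that the molecules are gapless, so a uniform condensate cannot be assumed. We treat the long-wavelength molecular field as an arbitrary classical function, using coherent states as in Ref. [11], and attach the quasiparticles to its local phase. We then complete squares and estimate the remainder by anticommutators, a technique used for fermionic correlation energies in Refs. [10,12].

Section II defines the model and states the result. Section III constructs the dressed quasiparticles, and Sec. IV uses them to bound the ground state from both sides. Section V discusses the findings.

## II. Mean-field theory and its corrections

### A. Two-body problem

We set $\hbar=m=1$ and work in a periodic square of side $L$ and area $A$. With spin $s=\pm$, $\omega_p=p^2/4$ and the regulator $\chi_k=e^{-k^2/\Lambda^2}$, the Hamiltonian is

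$$H=\sum_{k,s}\frac{k^2}{2}c^\dagger_{ks}c_{ks}+\sum_p(\nu_0+\omega_p)b_p^\dagger b_p+\frac{\lambda}{\sqrt A}\sum_{k,q}\chi_k\chi_q\big(b_{k+q}c^\dagger_{k+}c^\dagger_{q-}+{\rm h.c.}\big).\tag{2}$$

Writing $\int_k=\int d^2k/(2\pi)^2$, the choice

$$\lambda^2=-\frac{16}{R_{\rm eff}^2},\qquad \nu_0=\lambda^2\int_k\frac{\chi_k^4}{k^2+a^{-2}}$$

reproduces Eq. (1) as $\Lambda\to\infty$. This is the calibration of Ref. [1] with a smooth cutoff.

### B. Many-body theory

Let $N$ count atoms once and molecules twice. The energy density $e$ is the infimum of $\langle H\rangle/A$ over density matrices with $\langle N\rangle=nA$, where $n=k_F^2/2\pi$.

The mean-field equations of Ref. [1] can be written as

$$\mu=\frac{\lambda^2}{8\pi}\ln\!\Big[a^2\big(\sqrt{\mu^2+\Delta^2}-\mu\big)\Big],\qquad n=\frac{2\Delta^2}{\lambda^2}+n_f,\qquad n_f=\frac{\mu+\sqrt{\mu^2+\Delta^2}}{2\pi}.\tag{3}$$

The mean-field energy density is $e_{\rm MF}=\mu n-\pi n_f^2/2$. We use $\xi_k=k^2/2-\mu$, $E_k=\sqrt{\xi_k^2+\Delta^2}$ and $u_k^2,v_k^2=(1\pm\xi_k/E_k)/2$.

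### C. Energy expansion

**Theorem.** For every $\mu_*>0$ there are constants $C,\varepsilon_*>0$ with the following property. Let $(\mu,\Delta)$ solve Eq. (3) with $|\mu|\le\mu_*\Delta$ and $\varepsilon\equiv\lambda^2/\Delta\le\varepsilon_*$. Then, for all sufficiently large $L$ and $\Lambda$,

$$e=e_{\rm MF}-\lambda^2\!\int_k\!\int_q\frac{v_k^2v_q^2}{E_k+E_q+\omega_{k-q}}-\frac{\lambda^4}{256\pi^3}\Big(1+\frac{\mu}{\sqrt{\mu^2+\Delta^2}}\Big)^2\ln\frac{\Delta}{\lambda^2}+\mathcal R,\tag{4}$$

with $|\mathcal R|\le C\lambda^4$.

The limits $L\to\infty$ and $\Lambda\to\infty$ may therefore be taken in either order. At any fixed $k_Fa$, both $\varepsilon$ and $\mu/\Delta$ tend to zero as $k_F^2R_{\rm eff}^2\to-\infty$, so the theorem covers that limit.

On the line $\mu=0$, put $\eta=\varepsilon/4\pi$. Equation (3) gives $\Delta=k_F^2\eta/(1+\eta)$, and with $E_F=k_F^2/2$ the energy per particle is

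$$\frac{e/n}{E_F/2}=-\frac{\eta^2}{(1+\eta)^2}\Big[1+2J\eta+\frac{\eta^2}{2}\ln\frac1\eta+O(\eta^2)\Big],\qquad \eta=\frac{2}{\sqrt{1-\pi k_F^2R_{\rm eff}^2}-1}.\tag{5}$$

To find $J$, perform the angular integrals in Eq. (4) and substitute $\rho=(E_k-\xi_k)/\Delta$ and $\rho'=(E_q-\xi_q)/\Delta$:

$$J=\int_0^1\!\!\int_0^1\frac{4\rho\rho'\,d\rho\,d\rho'}{\sqrt{(1+\rho\rho')\,[(9+\rho\rho')(\rho-\rho')^2+32\rho\rho']}}\approx0.247 .$$

The decimal value comes from a hand quadrature and is not used below.

## III. Dressed quasiparticles

### A. Notation

Set $\Delta=1$, so that $\lambda^2=\varepsilon$. From now on $E_k=(\xi_k^2+\chi_k^4)^{1/2}$, and hence $uv=\chi^2/2E$. We shift $\mu$ so that the regularized gap equation holds exactly:

$$\nu\equiv\nu_0-2\mu=\frac\varepsilon A\sum_k\frac{\chi_k^4}{2E_k}.\tag{6}$$

The shift vanishes as $L,\Lambda\to\infty$, because the limiting equation is strictly monotonic in $\mu$. We take $L$ and $\Lambda$ large after fixing $\varepsilon$. Then $E\ge1/2$, $u$ is bounded away from zero, and convergent sums may be replaced by their limits.

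Let $\kappa^2=M\varepsilon\le1$, where $M$ is a large number fixed in Sec. IV. Constants $C$ depend only on $\mu_*$, while $C_M$ may also depend on $M$.

Functions of momentum act on a field $X(z)$ as Fourier multipliers, functions of the position $z$ act by multiplication, and products act from right to left. For fermionic fields put $X^\circ_s=sX_{-s}$, so $X^{\circ\circ}=-X$. A dot denotes a spin sum. In a normalized state $\psi$ of finite energy, define

$$(X,Y)=\sum_s\int\langle X_s(z)\psi,Y_s(z)\psi\rangle\,dz,\qquad \|X\|^2=(X,X).$$

A field $O$ is *linear* if it is a combination of $c$ and $c^\dagger$ with numerical coefficients. For such a field let $|O|^2=\sum_s\int\{O_s,O_s^\dagger\}\,dz$. The integrand bounds the squared operator norm $\|O_s(z)\|_{\rm op}^2$. Hilbert–Schmidt norms are marked HS.

For a kernel $f(k,q)$ with inverse Fourier transform $\check f$, define

$$f[\beta,O](z)=\iint\check f(z-z',z'-z'')\,\beta(z')\,O(z'')\,dz'dz''.$$

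Here $O$ carries momentum $q$, $\beta$ carries $p=k-q$, and the result carries $k$.

With $\langle k\rangle=(1+k^2)^{1/2}$, we say that $f$ has *decay* $(m,m')$ if, uniformly in $\Lambda$,

$$|\partial_k^\alpha\partial_q^{\alpha'}f|\le C_{\alpha\alpha'}\langle k\rangle^{-m-|\alpha|}\langle q\rangle^{-m'-|\alpha'|}.$$

For positive $m,m'\neq2$, dyadic decomposition, integration by parts and Poisson summation give the standard bound

$$|\check f(z,z')|\le h_m(z)\,h_{m'}(z'),\tag{7}$$

where $h_m$ is the periodization of $C(1+|z|^{m-2})(1+|z|)^{-10}$. The same holds in one variable. Each $h_m$ is integrable. It is square integrable for $m>1$ and bounded for $m>2$.

The functions $\chi$ and $u$ have decay 0, while $1/E$ and $v$ have decay 2. We need the kernels

$$\theta=\frac{\chi_k\chi_q}{E_k+E_q},\qquad t=\frac{\chi_k\chi_q}{E_k+E_q+\omega_{k-q}},\qquad F=\frac{E_q}{E_k}\theta=\frac{\chi_k\chi_q}{E_k}-\theta .$$

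Both $\theta$ and $t$ have decay $(m,2-m)$ for $0\le m\le2$.

### B. Classical background

Let $\Pi$ project on $|p|>\kappa$, and put $\beta=\Pi b$ and $K=H-\mu N$. For any complex function $\phi$ with $\Pi\phi=0$, let $K[\phi]$ be the result of replacing $\lambda b$ by $\phi+\lambda\beta$ in $K$. Define

$$x=u^2c+G,\qquad y^\dagger=v^2c-G,\qquad G=\frac{\chi}{2E}\,\phi\,\chi\,c^{\dagger\circ},$$

so that $c=x+y^\dagger$.

Expanding $\|E^{1/2}x\|^2+\|E^{1/2}y\|^2$ gives four terms:

- the fermion energy $\sum\xi_k\langle c_{ks}^\dagger c_{ks}\rangle$;
- the coupling to $\phi$;
- the constant $-A\Omega_0\equiv2\sum_kE_kv_k^4$;
- the quadratic form $\sum_p|\phi_p|^2A^{-1}\sum_k\chi_k^2\chi_{k-p}^2/2E_k$.

The last coefficient is even in $p$ and equals $\nu/\varepsilon+O(p^2)$ by Eq. (6). Hence

$$\begin{aligned}\langle K[\phi]\rangle={}&A\Omega_0+\|E^{1/2}x\|^2+\|E^{1/2}y\|^2+\Big(\frac1{4\varepsilon}+O(1)\Big)\|\nabla\phi\|_2^2\\&+\|(\nu+\omega)^{1/2}\beta\|^2+2\,{\rm Re}\langle\mathcal V\rangle ,\end{aligned}\tag{8}$$

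where $\mathcal V=\lambda\int c^\dagger\cdot(E_q\theta)[\beta,c^{\dagger\circ}]$. This form of the vertex uses $(E_k+E_q)\theta=\chi_k\chi_q$ and antisymmetry.

Write $\phi=(1+\sigma)w$ with $|w|=1$ and $\sigma=|\phi|-1$. Put $\delta^2=\|\sigma\|_2^2+\|\nabla\phi\|_2^2$. The phase $w$ may be discontinuous, but $\phi-w=\sigma w$ gives

$$\|w(\cdot+z)-w\|_2\le(2+|z|)\,\delta,\qquad\|\Pi w\|_2\le\delta .\tag{9}$$

For any multiplier $f$ of decay 2, Eq. (7) then gives $\|[f,w]\|_{\rm HS}\le C\delta$ and $\|[f,\phi]\|_{\rm HS}\le C\|\nabla\phi\|_2$.

We also use fields built from the phase alone,

$$\hat x=u^2c+uv\,w\,c^{\dagger\circ},\qquad \hat y^\dagger=c-\hat x .$$

Multiplication by $w$ is unitary. For each fixed $s$, the fields $\hat x_s/u$ and $\hat y_s/v$ are therefore independent canonical fermion fields. Also $\{\hat y_s,\hat y^\dagger_{-s}\}=0$ and $\|\hat y_s(z)\|_{\rm op}\le C$.

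Since $x-\hat x=(\hat y-y)^\dagger=(\chi/2E)([\phi,\chi]+\chi\sigma w)c^{\dagger\circ}$ and $E^{-3/2}$ is integrable,

$$|E^{1/4}(x-\hat x)|\le C\delta .\tag{10}$$

Inserting $c=x+y^\dagger$ in the definition of $\hat y$ gives

$$\hat y=v^2y-uv\,\bar w\,x^\circ+R,\qquad R=v^2x^\dagger-uv\,\bar w\,y^{\dagger\circ},\qquad |ER|\le C\delta .\tag{11}$$

To obtain the bound, use Eq. (10) to replace $x,y$ in $R$ by $\hat x,\hat y$. The result is $uv\big(\bar w[w,uv]c^\dagger+[v^2,\bar w]c^\circ\big)$, and $Euv\le1/2$.

### C. Completing the square

Define

$$U=\lambda F[\beta,\hat x^{\dagger\circ}],\qquad S_1=-\lambda t[\beta^\dagger,\hat y^{\dagger\circ}],\qquad S_2=-\lambda\theta[\beta^\dagger,\hat x^\circ],$$

$$S=S_1+S_2,\qquad W=\tfrac12w\chi^2S^\circ,\qquad B_p=\frac{\lambda}{\sqrt A}\sum_{k-q=p}t\,(\hat y_{-k,+}\,\hat y_{q,-})^\dagger,$$

$$V=\frac{\varepsilon}{2\omega}\,\Pi\,g\,w^2\beta^\dagger,\qquad g(p)=\frac2A\sum_{k-q=p}\chi_k^2\,F\,t\,u_qv_q .$$

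Appendix A shows that $\check g$ is integrable and square integrable, with a finite first moment. The dressed fields are

$$\tilde x=x+U+E^{-1}W,\qquad\tilde y=y-U^\dagger+v^2S,\qquad\tilde\beta=\beta+\Pi B+V .$$

The term $U$ absorbs the ultraviolet divergence of $\nu$. The terms $S_1$ and $B$ produce the first correction in Eq. (4), and $V$ produces the logarithm.

Inserting $c^\dagger=\hat x^\dagger+\hat y$ in the vertex gives the exact identity

$$\mathcal V=\int c^\dagger\cdot EU+\int S^\dagger\cdot E\hat y+\lambda\int\hat y\cdot\big(E_q(\theta-t)\big)[\beta,\hat y^\circ].$$

In the first term use $c^\dagger=x^\dagger+y$ and move $y$ to the right. In the second use Eq. (11). In the third move $\hat y_+$ to the left and use $(E_k+E_q)(\theta-t)=\omega t$.

These moves produce two anticommutators, which are the kernels of

$$-v^2\bar w\,uv-\frac{\chi}{2E}\bar\phi\,\chi u^2\qquad\text{and}\qquad v^2\bar w\,uv-uv\,\bar w\,v^2 .$$

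The $\bar\phi$ part drops out because $\phi$ and $\beta$ share no momentum. The rest contributes $\lambda\int\bar w f\beta$ with a bounded multiplier $f$. By Eq. (9),

$${\rm Re}\langle\mathcal V\rangle={\rm Re}\big[(x,EU+W)+(v^2S-U^\dagger,Ey)+(B,\omega\beta)+(S,ER)\big]+O(\lambda\delta\|\beta\|).$$

Equation (8) now becomes

$$\langle K[\phi]\rangle=A\Omega_0+\mathcal Q+\sum_{i=1}^5\mathcal E_i,\qquad \mathcal Q=\|E^{1/2}\tilde x\|^2+\|E^{1/2}\tilde y\|^2+\|\omega^{1/2}\tilde\beta\|^2+\frac{\|\nabla\phi\|_2^2}{4\varepsilon},\tag{12}$$

with

$$\begin{aligned}
\mathcal E_1&=2\,{\rm Re}(S,ER)+O(\lambda\delta\|\beta\|+\|\nabla\phi\|_2^2),\\
\mathcal E_2&=\nu\|\beta\|^2-\|E^{1/2}U\|^2-\|E^{1/2}U^\dagger\|^2,\\
\mathcal E_3&=-\|E^{-1/2}W\|^2-\|E^{1/2}v^2S\|^2-\|\omega^{1/2}\Pi B\|^2,\\
\mathcal E_4&=2\,{\rm Re}(U^\dagger,Ev^2S),\\
\mathcal E_5&=-2\,{\rm Re}(U,W)-2\,{\rm Re}(\beta+\Pi B,\omega V)-\|\omega^{1/2}V\|^2 .
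\end{aligned}$$

### D. Size of the fluctuations

Let $\mathcal P$ be $\mathcal Q$ with its first term replaced by $\|E^{1/4}\tilde x\|^2$, and put

$$\mathcal N=\|(1+\omega)^{1/2}\beta\|^2+\|E^{1/4}\hat x\|^2+\|\hat y\|^2,\qquad\mathcal D^2=\mathcal P+\varepsilon\mathcal N .$$

*The field $U$.* For $Z=\lambda f[\beta,\hat x^{\dagger\circ}]$, the quartic terms in $\{Z,Z^\dagger\}$ cancel, leaving

$$\|Z\|^2+\|Z^\dagger\|^2=\frac\varepsilon A\sum_{|k-q|>\kappa}f^2\Big(2u_q^2\|\beta_{k-q}\psi\|^2+\sum_s\|\hat x_{-q,s}\psi\|^2\Big).\tag{13}$$

At fixed $q$ we have $A^{-1}\sum_kE_kF^2\le CE_q^{1/2}$. At fixed $p=k-q$ and $|k|>2+2|p|$, the function $2E_kF^2u_q^2$ differs from $\chi_k^4/2E_k$ by at most $C(1+|p|)|k|^{-3}$. Smaller $k$ contribute $O(1+p^2)$ to both sums. Therefore

$$\mathcal E_2=O(\varepsilon\mathcal N),\qquad\|E^{1/4}U\|^2+\|E^{1/4}U^\dagger\|^2+\|S_2\|^2\le C\varepsilon\mathcal N .\tag{14}$$

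*The field $S$.* Apply Eq. (7) with decay $(\frac32,\frac12)$ for $t$ and $(\frac12,\frac32)$ for $\theta$. This gives $S_i(z)=\lambda\int\beta^\dagger(z')O_i(z,z')\,dz'$, where $\|O_1\|_{\rm op}\le h_{3/2}(z-z')$ and $\|O_2\|_{\rm op}\le h_{1/2}(z-z')$. By Young's inequality, for every linear $O$,

$$\|S_i^\dagger\|\le C\lambda\|\beta\|,\qquad|(O,S)|\le C\lambda|O|\,\|\beta\| .\tag{15}$$

Let $\mathcal B$ be the identity, or an operator whose kernel is dominated by an integrable function of $z-z'$. Since $[\beta(z),\beta^\dagger(z')]$ is a delta function plus $O(\kappa^2)$, normal ordering the bosons gives

$$(S,\mathcal BS)=\varepsilon\sum_{i,l}\int\big(O_i(\cdot,z'),\mathcal B\,O_l(\cdot,z')\big)dz'+O(\varepsilon\mathcal N+\varepsilon\kappa^2A).\tag{16}$$

The map $\hat x\mapsto O_2$ is bounded from $L^2(dz)$ to $L^2(dz\,dz')$, because $A^{-1}\sum_k\theta^2\le C$. The $(2,2)$ term is thus $O(\varepsilon\mathcal N)$. The mixed terms have the form $\varepsilon(O,\hat x)$ or its conjugate, with $O$ linear and $|O|\le C\sqrt A$. The $(1,1)$ term is $O(\varepsilon A)$. In particular $\|S\|^2\le C\varepsilon(A+\mathcal N)$.

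*The field $B$.* Both $t$ and $(k-q)t$ have decay $(\frac12,\frac12)$. Hence $\|B(z)\|_{\rm op}\le C\lambda$ and $\|(1+\omega)^{1/2}B^\dagger\|\le C\lambda\|\hat y\|$. Normal ordering gives

$$\langle[B_p^\dagger,B_p]\rangle=\frac\varepsilon A\sum_{k-q=p}t^2\big(v_k^2v_q^2-v_q^2\|\hat y_{-k,+}\psi\|^2-v_k^2\|\hat y_{q,-}\psi\|^2\big).$$

For $f=1$ or $f=\omega$ it follows that

$$\|f^{1/2}\Pi B\|^2=\frac\varepsilon A\sum_{k,q}f_{k-q}\,t^2v_k^2v_q^2+O(\varepsilon\mathcal N+\varepsilon\kappa^2A).\tag{17}$$

*The field $V$.* Any one-particle operator $T$ satisfies

$$\|T\beta^\dagger\|^2=\|T\Pi\|_{\rm HS}^2+O(\|T\|_{\rm op}^2\|\beta\|^2).\tag{18}$$

This gives $\|(1+\omega)^{1/2}V\|^2\le C(\varepsilon A+\mathcal N/M^2)$.

**Lemma 1.** For large $M$ and every linear $O$,

$$\delta\le C\mathcal D,\qquad|(O,\hat x)|\le C|O|\,\mathcal D,\qquad\varepsilon\mathcal N\le C(\mathcal P/M+\varepsilon^2A).\tag{19}$$

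*Proof.* The definitions of $\tilde x,\tilde y$ and Eqs. (14) and (15) give

$$|(O,x)|+|(O,y)|\le C|O|\,\mathcal D .\tag{20}$$

Put $x'=E^{-1}x$, and commute $\phi$ to the far left in $G$ and $E^{-1}G$. The remainders are linear fields whose operator norms at $z$ are bounded by a function $\varrho(z)$ with $\|\varrho\|_2\le C\|\nabla\phi\|_2$. Let $\ell=1+|\phi|+\varrho$. Then $x'(z)$ and $y(z)$ have operator norm at most $C\ell(z)$, and

$$\{x'_s(z),y_s(z)\}=c_1(1-|\phi(z)|^2)+O(\varrho\ell),\qquad c_1=\frac1A\sum_k\frac{u_k^2v_k^2}{E_k}\ge\frac1C .$$

Multiply by $\sigma/\ell$, integrate, and take the expectation. By Eq. (20), the left side is $O(\|\sigma\|_2\mathcal D)$. On the right, $\sigma(|\phi|^2-1)/\ell\ge\sigma^2-|\sigma|\varrho$. Thus $\|\sigma\|_2\le C\mathcal D$, which proves the first bound. The second follows from Eqs. (10) and (20).

For the third, express $\hat x,\hat y,\beta$ through the dressed fields and use the estimates above:

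$$\mathcal N\le C\big[\mathcal P/\kappa^2+\varepsilon A+(\varepsilon+M^{-2})\mathcal N\big].$$

Since $\varepsilon\le1/M$, the last term can be absorbed on the left. ∎

### E. Energy in a fixed background

Call a quantity *negligible* if its modulus is at most $CM^{-1/2}\mathcal P+C_M\varepsilon^2A$. By Lemma 1, the quantities $\varepsilon\mathcal N$, $\mathcal D\sqrt{\varepsilon\mathcal N}$, $\varepsilon\sqrt A\,\mathcal D$, $\varepsilon\kappa^2A$ and $\|\nabla\phi\|_2^2$ are negligible. Define

$$\Omega_*=\Omega_0-\varepsilon I-\frac{g(0)^2}{4\pi}\varepsilon^2\ln\frac1\varepsilon,\qquad I=\frac1{A^2}\sum_{k,q}\chi_k\chi_q\,t\,v_k^2v_q^2 .$$

**Lemma 2.** Up to a negligible term, $\langle K[\phi]\rangle\ge A\Omega_*+\mathcal Q$. For $\phi=1$, equality holds up to a negligible term.

*Proof.* The terms $\mathcal E_1$ and $\mathcal E_2$ are negligible by Eqs. (11), (14) and (15).

The first two terms of $\mathcal E_3$ equal $-(S,\mathcal BS)$, where

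$$\mathcal B=Ev^2+\tfrac14\chi^2\bar w\,[E^{-1},w]\,\chi^2 .$$

By Lemma 1, only the $(1,1)$ term of Eq. (16) matters. The commutator has Hilbert–Schmidt norm $O(\delta)$, so it contributes at most $C\varepsilon\delta\sqrt A\,\|h_{3/2}*h_{3/2}\|_2$, which is negligible. The multiplier $Ev^2$ contributes $(2\varepsilon/A)\sum E_kt^2v_k^2v_q^2+O(\varepsilon\mathcal N)$. Symmetrizing in $k,q$ and adding Eq. (17) gives $\mathcal E_3=-\varepsilon AI$ up to negligible terms.

In $\mathcal E_4$, the part containing $S_2$ is $O(\varepsilon\mathcal N)$. In the other part, replace the product by an anticommutator, at cost $C\|U\|\|S_1^\dagger\|\le C\varepsilon\mathcal N$. Since $\hat x_s^\dagger$ and $\hat y_s^\dagger$ anticommute, only the boson commutator survives. It gives $\varepsilon(\hat x,f\hat y^\dagger)$ with a bounded multiplier $f$. This is negligible by Lemma 1, because $|f\hat y^\dagger|\le C\sqrt A$.

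In $\mathcal E_5$, the same two steps give

$$-2\,{\rm Re}(U,W)=\varepsilon\,{\rm Re}(\beta,\mathcal K\beta^\dagger)+O(\varepsilon\mathcal N).$$

Appendix A shows that $\|\mathcal K\|_{\rm op}\le C$ and $\|\mathcal K-gw^2\|_{\rm HS}\le C\delta$. By Eq. (18), this term cancels $-2\,{\rm Re}(\beta,\omega V)$ up to $C\varepsilon\|\beta\|(\delta+\|\beta\|)$, which is negligible.

For $(\Pi B,\omega V)=\frac\varepsilon2(B,\Pi gw^2\beta^\dagger)$, write $\Pi=1-(1-\Pi)$. In the first part move $\beta^\dagger$ to the left, and in the second use Eq. (18). The total is at most $C\varepsilon\lambda\sqrt A(\|\beta\|+\kappa\sqrt A)$, which is negligible.

Finally, Eq. (18) and the unitarity of $w^2$ give

$$\|\omega^{1/2}V\|^2\le\varepsilon^2\sum_{|p|>\kappa}\frac{g(p)^2}{p^2}+O(\varepsilon\mathcal N),$$

with equality for $w=1$. Since $g$ is Lipschitz and square integrable, the sum is $A[g(0)^2\ln(\kappa^{-2})/4\pi+O(1)]$. ∎

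## IV. Ground state

### A. Lower bound

Let $\Psi$ be a normalized state of the full system with finite energy. Expand the modes $|p|\le\kappa$ in coherent states $|\zeta\rangle$. Put $\psi_\zeta=\langle\zeta|\Psi\rangle$ and $\phi=\lambda A^{-1/2}\sum_p\zeta_pe^{ipz}$. In this subsection, expectations and squared norms include the integral over $\zeta$. Antinormal ordering gives

$$\langle K\rangle_\Psi=\langle K[\phi]\rangle-\sum_{|p|\le\kappa}(\nu+\omega_p).\tag{21}$$

The sum of $\omega_p$ is $O(\kappa^4A)$, which is negligible. The sum of $\nu$ diverges with $\Lambda$, and we must recover it from $\mathcal Q$.

The operators $d_p=\bar\zeta_p/2+\partial/\partial\zeta_p$ annihilate $\psi$ and satisfy $[d_p,d_{p'}^\dagger]=[d_p,\zeta_{p'}]=\delta_{pp'}$. Let $Y$ be $G$ with each $\zeta_p$ replaced by $d_p^\dagger$, and let $E'=E-\frac12E^{1/2}\ge0$. Then

$$\mathcal Q\ge\tfrac12\mathcal P+(\tilde x,E'\tilde x)\ge\tfrac12\mathcal P+2\,{\rm Re}(Y,E'\tilde x)-(Y,E'Y).\tag{22}$$

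Split the dressed field as

$$\tilde x=\big(x+\lambda F[\beta,c^{\dagger\circ}]\big)+E^{-1}\big(W-\lambda\theta[\beta,E\hat y^\circ]\big).$$

The first bracket depends on $\zeta$ only through $G$. Commuting $d_p$ to the right shows that it contributes exactly $(Y,E'Y)$ to $(Y,E'\tilde x)$.

For the second bracket, put $Y'=E'E^{-1}Y$. If all $d_p$ annihilate a vector $\Phi$, different $p$ give orthogonal vectors, so $\|Y'(z)\Phi\|\le C\lambda\kappa\|\Phi\|$. Each term of the bracket has the form $\lambda\int\beta^\dagger(z')O(z,z')dz'$ or $\lambda\int\beta(z')O(z,z')dz'$, with $\|O\|_{\rm op}$ integrable in $z-z'$. Here we used that $Ev$ is bounded. Taking $\Phi=\beta(z')\psi$ in the first case and $\Phi=\psi$ in the second bounds the contribution by $C\varepsilon\kappa\sqrt A\,\|\beta\|$. This is negligible.

By Eq. (6), the integrability of $E^{-3/2}$, and $\|c\|^2\le C(A+\mathcal N)$,

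$$(Y,E'Y)=\frac\varepsilon A\sum_{|k-q|\le\kappa}\frac{E_k'\chi_k^2\chi_q^2}{4E_k^2}\sum_s\langle c_{-q,s}c^\dagger_{-q,s}\rangle\ge\sum_{|p|\le\kappa}\nu-C\varepsilon\kappa^2(A+\mathcal N).$$

The divergence in Eq. (21) therefore cancels. Apply Lemma 2 at each $\zeta$ and fix $M$ large. We obtain

$$\langle K\rangle_\Psi\ge A\Omega_*+\tfrac14\mathcal P-C_M\varepsilon^2A .\tag{23}$$

### B. Upper bound

Place the modes $|p|\le\kappa$ in the coherent state with $\phi=1$, so that $\langle K\rangle=\langle K[1]\rangle$. Now $x=\hat x=u\gamma$ and $y=\hat y=-v\gamma^\circ$, where $\gamma=uc+vc^{\dagger\circ}$ is the usual BCS quasiparticle. By Lemma 2, it suffices to find a state with $\mathcal Q\le C_M\varepsilon^2A$.

For a symmetric kernel $f$, define the pair field $P_f$ by $\int\varphi P_f=\frac\lambda2\int\gamma^\dagger\cdot f[\varphi,\gamma^{\dagger\circ}]$ for all functions $\varphi$. Let $\Pi'$ be a smooth function of $|p|/\kappa$ that rises from 0 at $|p|\le\kappa$ to 1 at $|p|\ge2\kappa$. Put

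$$\tau=t\,v_kv_q,\qquad j=\frac{4E_kE_q}{(E_k+E_q)^2}\,\theta,\qquad r=\frac{\varepsilon g\,\Pi'}{2\omega}.$$

Then $B=-P_\tau$. With $|0\rangle$ the vacuum of $\beta$ and $\gamma$, we take a state of coupled-cluster form,

$$\psi\propto\exp\Big(-\!\int\beta P_j\Big)\exp\Big(\int\beta^\dagger\Pi'P_\tau-\frac12\int\beta^\dagger r\beta^\dagger\Big)|0\rangle .$$

At finite $L$ and $\Lambda$ all kernels have Gaussian decay in momentum, and $|r|\le C/M<1$. The state is therefore normalizable, with finite moments of particle number and kinetic energy. It is also translation invariant.

Let $\alpha^\dagger=\beta^\dagger-P_j$ and $U'=\lambda j[\beta,\gamma^{\dagger\circ}]$. Commuting annihilators through the exponentials gives the exact relations

$$\beta\psi=(\Pi'P_\tau-r\alpha^\dagger)\psi,\qquad\gamma\psi=\big(\lambda\tau[\Pi'\alpha^\dagger,\gamma^{\dagger\circ}]-U'\big)\psi .\tag{24}$$

Appendix B deduces from them that, for any multiplier $f$,

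$$\|\beta(z)\psi\|+\|\beta(z)\gamma_s(z')\psi\|\le C\lambda,\qquad\|(fP_j)(z)\psi\|\le C\lambda\big(\|\check f\|_1+\|\check f\|_2\big).\tag{25}$$

With $\Gamma=\gamma-\lambda\tau[\beta^\dagger,\gamma^{\dagger\circ}]+U'$, the dressed fermion fields are

$$\tilde x=u\Gamma+(U-uU')+uvS_2^\circ,\qquad\tilde y=-v(\Gamma-U')^\circ-U^\dagger+v^2S_2 .$$

Equation (24) gives

$$\Gamma\psi=-\lambda\tau\big[(\Pi-\Pi')\beta^\dagger+\Pi'P_j,\gamma^{\dagger\circ}\big]\psi,\qquad\tilde\beta\psi=\big[(\Pi-\Pi')(B+V)+rP_j\big]\psi .$$

We estimate the contributions to $\mathcal Q$ in turn.

1. The kernel $E_k^{1/2}(1+\omega)\tau$ has decay $(1,\frac32)$. Equations (18) and (25), with $f=\Pi'/(1+\omega)$, give $\|E^{1/2}\Gamma\|^2\le C_M\varepsilon^2A$.

2. The multiplier $\Pi-\Pi'$ is supported where $\omega\le\kappa^2$. The components $f$ of $p\,r(p)$ obey $\|\check f\|_1+\|\check f\|_2\le C\lambda$. The same two equations give $\|\omega^{1/2}\tilde\beta\|^2\le C_M\varepsilon^2A$.

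3. The kernel of $U-uU'$ in Eq. (13) is $F-u_kj/u_q$. It is bounded by $CF$, and by $C(1+|p|)|k|^{-3}$ when $|k|>2+2|p|$. Hence $\|E^{1/2}(U-uU')\|^2\le C\varepsilon\mathcal N$. The terms containing $vU'$ or $S_2$ obey the same bound.

4. The inverse transform of $E_k^{1/2}Fu_q$ has bounded $L^1$ norm. This follows from $F=\chi_k\chi_q/E_k-\theta$, $u=1-v^2/(1+u)$ and Eq. (7). Normal order the bosons in $\|E^{1/2}U^\dagger\|^2$. The contraction is $O(\varepsilon\mathcal N)$, and the rest is at most $C\varepsilon A\sup\|\beta(z)\gamma_s(z')\psi\|^2\le C\varepsilon^2A$.

Thus $\mathcal Q\le C\varepsilon\mathcal N+C_M\varepsilon^2A$. Since $\mathcal P\le\sqrt2\,\mathcal Q$, Lemma 1 with $M$ large yields

$$\mathcal P+\mathcal Q\le C_M\varepsilon^2A,\qquad\langle K\rangle\le A\Omega_*+C_M\varepsilon^2A .\tag{26}$$

From here on $M$ is fixed and absorbed into $C$.

### C. Energy at fixed density

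Let $n_{ks}=\langle c_{ks}^\dagger c_{ks}\rangle$, and let $f_{ks}$ be real with $|f|\le1$. From $c=\hat x+\hat y^\dagger$,

$$\Big|\sum_{k,s}f_{ks}(n_{ks}-v_k^2)\Big|\le\|\hat x\|^2+\|\hat y\|^2+2|(f\hat y^\dagger,\hat x)| .$$

By Lemma 1, every state with $\mathcal P\le C\varepsilon^2A$ therefore satisfies

$$\sum_{k,s}|n_{ks}-v_k^2|+\|\beta\|^2\le C\varepsilon A .\tag{27}$$

The trial state thus has density $2/\varepsilon+2A^{-1}\sum_kv_k^2+O(\varepsilon)=n+O(\varepsilon)$.

To correct the density, mix in one of two states with weight $O(\varepsilon^2)$. The first is the empty state. The second has $\phi=2$ and is annihilated by $\beta$ and $x$. Its density is at least $8/\varepsilon$. It also satisfies $y\psi=-3v^2c^\dagger\psi$, so Eq. (8) gives $\langle K\rangle\le CA$. Either mixture costs $O(\varepsilon^2A)$.

Together with Eq. (23), this proves $e=\Omega_*+\mu n+O(\varepsilon^2)$. As $L,\Lambda\to\infty$, the sum $I$ tends to the integral in Eq. (4), while

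$$\Omega_0\to-\frac{\pi n_f^2}{2},\qquad g(0)=\frac1A\sum_k\frac{\chi_k^8}{4E_k^3}\to\frac1{8\pi}\Big(1+\frac{\mu}{\sqrt{1+\mu^2}}\Big).$$

Restoring $\Delta$ completes the proof of the theorem. ∎

### D. Momentum distribution and contact

Consider any state of mean density $n$ whose energy density is within $O(\lambda^4)$ of $e$. Equation (23) forces $\mathcal P\le C\varepsilon^2A$, so Eq. (27) applies. In physical units,

$$\frac1A\sum_{k,s}|n_{ks}-v_k^2|\le C\lambda^2 .$$

The BCS momentum distribution is thus correct in total weight up to a relative error $O(\varepsilon)$.

The contact is $\mathcal C=2\pi\langle\partial H/\partial\ln a\rangle/A$. As $\Lambda\to\infty$ it equals $\lambda^2n_b$, where $n_b$ is the molecular density. Since the total density is fixed,

$$\mathcal C=\Delta^2\,[1+O(\varepsilon^2)] .$$

The mean-field contact therefore has no first-order correction. On the line $\mu=0$ this reads $\mathcal C/k_F^4=\eta^2(1+\eta)^{-2}[1+O(\eta^2)]$.

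## V. Discussion

Equation (4) proves the large-range limit proposed in Ref. [1], adds two terms, and bounds the remainder. The first correction comes from the virtual creation of a molecule together with two quasiparticles. The second is the zero-point energy of the phonons, and has the logarithmic form familiar from the planar Bose gas [13]. At $k_F^2R_{\rm eff}^2=-100$ they amount to about $6\%$ and $1.5\%$ of the mean-field energy.

A formal expansion of the GPF functional of Ref. [7] produces the same two terms. The theorem shows that in the exact energy all remaining contributions together are $O(\lambda^4)$.

The two-channel contact always obeys $\mathcal C\le\lambda^2n/2$, which is $1.27\,k_F^4$ at $k_F^2R_{\rm eff}^2=-1$. The tail coefficient $4.64\,k_F^4$ fitted there in Ref. [1] exceeds this bound. It therefore characterizes the pseudopotential and cannot be the contact of the two-channel model.

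We have not determined the coefficient of $\lambda^4$, or numerical values of $C$ and $\varepsilon_*$. The Monte Carlo window of Ref. [1] corresponds to $\eta\gtrsim1.4$, outside the asymptotic regime, so Eq. (5) complements those data and does not test them.

## Appendix A: Pair kernel

The anticommutator $\{\hat x_s^\circ(z),\hat y_s^\dagger(z')\}$ is the kernel of $-(u^2w\,uv+uv\,w\,v^2)$. Hence

$$-\sum_s\int\{U_s^\dagger,(w\chi^2S_1^\circ)_s\}=\varepsilon\iint\mathcal K(z,z')\,\beta^\dagger(z)\beta^\dagger(z'),$$

$$\mathcal K(z,z')=2\sum_{i=1}^2\iint w(z_1)w(z_2)\,\check f_i(z_1-z,z-z_2)\,\check f_i'(z_1-z',z'-z_2)\,dz_1dz_2 .$$

Here $(f_1,f_1')=(Fu_q^2,\ \chi_k^2t\,u_qv_q)$ and $(f_2,f_2')=(Fu_qv_q,\ \chi_k^2t\,v_q^2)$.

Since $F=\chi_k\chi_q/E_k-\theta$ and $u^2=1-v^2$, Eq. (7) bounds the $L^1$ norms and first moments of the $\check f_i$ uniformly in $\Lambda$. The $f_i'$ have decay $(\frac32,\frac52)$. It follows that $|\mathcal K(z,z')|$ is dominated by a function of $z-z'$ that lies in $L^1\cap L^2$ and has a finite first moment. This bounds $\|\mathcal K\|_{\rm op}$. For $w=1$ the kernel is $\check g(z-z')$, which gives the stated properties of $g$.

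Replacing $w(z_1)w(z_2)$ by $w(z')^2$ turns $\mathcal K$ into $gw^2$. The two displacements involved are the arguments of $\check f_i'$. Minkowski's inequality, applied to the integral over the arguments of $\check f_i$, together with Eqs. (7) and (9), gives $\|\mathcal K-gw^2\|_{\rm HS}\le C\delta$.

## Appendix B: Trial-state estimates

For a vector $\Phi$ define

$$\mathsf n(\Phi)=\sup_z\Big[\|\beta(z)\Phi\|+\sum_s\int h_{1/2}(z-z')\,\|\gamma_s(z')\Phi\|\,dz'\Big].$$

An operator $X$ that creates one boson or one fermion pair obeys $X^\dagger X\le XX^\dagger+\|X|0\rangle\|^2$. Since $j$ has decay $(\frac12,\frac32)$, this gives

$$\|(f\beta^\dagger)(z)\Phi\|+\lambda^{-1}\|(fP_j)(z)\Phi\|\le C\big(\|\check f\|_2\|\Phi\|+\|\check f\|_1\,\mathsf n(\Phi)\big).\tag{B1}$$

By scaling, $\check\Pi'$ is a measure of bounded mass, $\|\check r\|_1\le C/M$ and $\|\check r\|_2\le C\lambda$.

Write $\tau[\Pi'\alpha^\dagger,\cdot\,]=\tau'[f_0\alpha^\dagger,\cdot\,]$, with $\tau'=(1+\omega)\tau$ and $f_0=\Pi'/(1+\omega)$. Both $\tau'$ and $j$ have decay $(\frac12,\frac32)$ and $(1,1)$. If $\Phi$ satisfies Eq. (24), then Eq. (B1) yields

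$$\|\beta(z)\Phi\|\le C\lambda\|\Phi\|+\frac CM\mathsf n(\Phi),\qquad\|\gamma_s(z)\Phi\|\le C\lambda\big(\|\Phi\|+\mathsf n(\Phi)\big).\tag{B2}$$

For $\Phi=\psi$ and large $M$, we obtain $\mathsf n(\psi)+\|\gamma_s(z)\psi\|\le C\lambda$.

Now take $\Phi=\gamma_s(0)\psi$. Applying $\gamma_s(0)$ to Eq. (24) shows that $\Phi$ satisfies the same relations with three kinds of source term.

1. The commutator with $\Pi'P_\tau$ has norm $O(\lambda)$, because $\tau$ has decay $(\frac52,\frac52)$.

2. The commutator with $fP_j$, for $f=r$ or $f_0$, has norm at most $C\lambda\|h_{1/2}*|\check f|\|_\infty$. This is $O(\lambda)$, because $\check r$ is bounded and $|\check f_0|\le|\check\Pi'|*h_{7/4}$.

3. The anticommutator with the explicit $\gamma^\dagger$ in the second relation contributes at most $C\lambda(h_1*h_1)(z)$. Its convolution with $h_{1/2}$ is $O(\lambda)$.

Adding these to Eq. (B2) gives $\mathsf n(\Phi)\le C\lambda+C(M^{-1}+\lambda)\,\mathsf n(\Phi)$. The quantity $\mathsf n(\Phi)$ is finite at finite $L$ and $\Lambda$, so $\mathsf n(\Phi)\le C\lambda$. With translation invariance and Eq. (B1), this proves Eq. (25).
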